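\documentclass[twocolumn,prx,aps]{revtex4-2}
\usepackage{amssymb,amsmath,amsfonts,bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact steady state and entropy production of an oscillator under dissipative spontaneous collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-equilibrium thermodynamics of a harmonic oscillator subjected to the dissipative continuous spontaneous localization (dCSL) model, with no Fokker-Planck truncation, no Gaussian ansatz and no restriction on the parameters. We construct the steady state explicitly and prove that it attracts every initial state. Its probability of holding at least $N$ quanta decays as $\exp[-(c+o(1))\sqrt{N\ln N}]$, with a constant $c$ that we find exactly. The Wigner relative entropy to this state never increases and vanishes exponentially fast. A Clausius inequality holds for all states of finite energy, including those with a negative Wigner function. The second law therefore excludes no region of the parameter space. Equilibrium, however, is never reached: entropy is produced forever, at a rate that we give in closed form. We also derive a sharp lower bound on the underlying energy current for a broad class of non-Gaussian friction models, and show that the competing linear-friction collapse model does not preserve the positivity of the Wigner function.
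\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Collapse models account for the absence of macroscopic superpositions by adding a universal noise to the Schr\"odinger equation~\cite{BassiGhirardi}. In the continuous spontaneous localization (CSL) model~\cite{GPR}, this noise heats every system without bound. Two remedies are in use. One is the dissipative CSL (dCSL) model of Smirne and Bassi~\cite{SB}, which shares its one-particle master equation with the model of Ref.~\cite{SVB}. The other is the linear-friction model of Di~Bartolomeo \emph{et al.}~\cite{DiBartolomeo}, which has a CSL and a Di\'osi-Penrose (DP) version. Both assign a temperature to the noise, so one can ask whether they obey the second law of thermodynamics.

Artini and Paternostro~\cite{AP} addressed this question through the Wigner entropy production rate~\cite{Santos} of a harmonic oscillator. They described the dCSL mechanism by adding friction to a Fokker-Planck approximation of CSL, and solved the resulting equation for Gaussian states. They concluded that CSL violates the Clausius law, and that dCSL reaches equilibrium but is consistent in general only when diffusion dominates over friction.

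Later thermodynamic studies turned to the linear-friction model. Its entropy production was shown to be non-negative at first order in the friction parameter, where the dynamics is Gaussian~\cite{ArtiniDP}. Melo \emph{et al.}~\cite{Melo} integrated a truncated non-Gaussian equation numerically, and found a non-negative rate and a non-equilibrium steady state (see also Ref.~\cite{Gomes}). For Gaussian quantum Brownian motion, Ref.~\cite{ArtiniQBM} showed that complete positivity forces a stationary entropy production. That work left open both non-Gaussian dynamics and states with a negative Wigner function. It is also known that translation-covariant Markovian friction cannot bring an oscillator to a Gibbs state~\cite{Zhdanov}. In line with this, Gaida and Nimmrichter~\cite{GN} recast dCSL as a random measurement-feedback process, and found that such processes lead to steady states of finite energy that are generally not thermal.

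Here we settle the question of Ref.~\cite{AP} analytically for the full dCSL master equation. We construct the steady state, prove exponential relaxation to it, and find the exact law of its high-energy tail. We then establish the second law for all parameters, both in the form used in Refs.~\cite{AP,ArtiniDP,Melo} and as a Clausius inequality that needs no positivity of the Wigner function. The latter gives the stationary entropy production exactly, and contains the Gaussian formula of Ref.~\cite{ArtiniQBM} as a limit. The division of the parameter space into a consistent and an inconsistent region disappears: the model obeys the second law everywhere and equilibrates nowhere.

Sec.~\ref{sec:model} recalls the model and Sec.~\ref{sec:sol} solves it in phase space. Sec.~\ref{sec:ent} contains the entropic analysis and two results on other dissipative models. We conclude in Sec.~\ref{sec:conc}. The longer derivations are given in the Appendices.

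\section{The CSL and dCSL models}
\label{sec:model}

For a particle of mass $m$, position $\hat{\bf x}$ and momentum $\hat{\bf P}$, the dCSL master equation is~\cite{SB}
\begin{equation}
\label{eq:SB}
\begin{aligned}
\frac{d\hat\rho}{dt}=&-\frac{i}{\hbar}[\hat H,\hat\rho]+\frac{\lambda m^2}{m_0^2}\Big(\frac{r_C}{\sqrt\pi\hbar}\Big)^{3}\\
&\times\int d^3Q\,\Big(\hat L_{\bf Q}\hat\rho\hat L_{\bf Q}^\dag-\tfrac12\{\hat L_{\bf Q}^\dag\hat L_{\bf Q},\hat\rho\}\Big),
\end{aligned}
\end{equation}
with
\begin{equation}
\hat L_{\bf Q}=e^{i{\bf Q}\cdot\hat{\bf x}/\hbar}\,e^{-r_C^2|(1+k){\bf Q}+2k\hat{\bf P}|^2/2\hbar^2}.
\end{equation}
Here $\lambda$ is the collapse rate, $r_C$ the localization length and $m_0$ a reference mass. The parameter $k>0$ fixes the noise temperature through $k_BT=\hbar^2/(8kmr_C^2)$. The CSL model is the case $k=0$.

In a harmonic trap, each principal axis obeys a closed equation. We consider one axis, of frequency $\omega$, and set $\hat q=\hat x\sqrt{m\omega/\hbar}$ and $\hat p=\hat P/\sqrt{m\hbar\omega}$. Then $[\hat q,\hat p]=i$ and $\hat H=\hbar\omega(\hat q^2+\hat p^2)/2=\hbar\omega(\hat n+1/2)$. We define
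\begin{equation}
\label{eq:par}
\begin{gathered}
\Lambda=\frac{\lambda m^2}{m_0^2(1+k)^3},\qquad \eta=\frac{1-k}{1+k},\qquad\theta=\frac{k_BT}{\hbar\omega},\\
s_q=\frac{k}{4\theta},\qquad s_p=(1-\eta^2)\theta ,
\end{gathered}
\end{equation}
and the damping rates $\gamma=\Lambda(1-\eta)$ and $\gamma_2=\Lambda(1-\eta^2)$. The operator $\int d^3Q\,\hat L^\dag_{\bf Q}\hat L_{\bf Q}$ is a multiple of the identity, so the reduced equation has the form~\cite{SVB,GN}
\begin{equation}
\label{eq:ME}
\frac{d\hat\rho}{dt}=-\frac{i}{\hbar}[\hat H,\hat\rho]+\Lambda\big(\C[\hat\rho]-\hat\rho\big),
\end{equation}
where $\C$ is a quantum channel. The solution $\hat\rho_t$ is an average over histories in which the unitary motion is interrupted by $\C$ at the times of a Poisson process of rate $\Lambda$. We call these events kicks, and write $\E$ and $\Prob$ for averages and probabilities over their times. Unless stated otherwise, $\Lambda$, $\omega$, $k$ and $\theta$ are arbitrary positive numbers.

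\section{Exact solution of the dynamics in phase space}
\label{sec:sol}

\subsection{The equation for the Wigner function}

Let $z=(q,p)^T$, and let $g_s$ be the centered normal density of variance $s$. As shown in Appendix~\ref{app:kernel}, $\C$ acts on Wigner functions through the kernel
\begin{equation}
\label{eq:kernel}
w(z'|z)=g_{s_q}(q'-q)\,g_{s_p}(p'-\eta p).
\end{equation}
Equivalent representations appear in Refs.~\cite{SVB,teVrugt}. With no approximation, Eq.~\eqref{eq:ME} becomes
\begin{equation}
\label{eq:W}
\begin{aligned}
\partial_tW_t(z)=&\ \omega(q\partial_p-p\partial_q)W_t(z)\\
&+\Lambda\Big[\int d^2z'\,w(z|z')W_t(z')-W_t(z)\Big].
\end{aligned}
\end{equation}
This is the equation of a classical Markov process. A kick multiplies $z$ by $X={\rm diag}(1,\eta)$ and adds Gaussian noise of covariance $Y={\rm diag}(s_q,s_p)$. Between kicks, $z$ is rotated by
\begin{equation}
R_t=\begin{pmatrix}\cos\omega t&\sin\omega t\\-\sin\omega t&\cos\omega t\end{pmatrix}.
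\end{equation}

An equation of the form used in Ref.~\cite{AP} results if one replaces the momentum kicks by drift and diffusion and discards $s_q$. The diffusion-dominated regime of that work is $\theta>1$, and its uncertainty constraint is $\theta\ge1/2$. No such constraint arises for Eq.~\eqref{eq:W}, which comes from a Lindblad equation for every $\theta$.

The symmetrically ordered second moments obey the closed system (cf. Ref.~\cite{GN})
\begin{equation}
\label{eq:mom}
\begin{aligned}
\partial_t\av{q^2}&=2\omega\av{qp}+\Lambda s_q,\\
\partial_t\av{p^2}&=-2\omega\av{qp}-\gamma_2\av{p^2}+\gamma_2\theta,\\
\partial_t\av{qp}&=\omega(\av{p^2}-\av{q^2})-\gamma\av{qp}.
\end{aligned}
\end{equation}
Its characteristic polynomial is
\begin{equation}
\label{eq:cubic}
y^3+(\gamma+\gamma_2)y^2+(\gamma\gamma_2+4\omega^2)y+2\omega^2\gamma_2 .
\end{equation}
The coefficients are positive and $(\gamma+\gamma_2)(\gamma\gamma_2+4\omega^2)>2\omega^2\gamma_2$. By the Routh-Hurwitz criterion, the largest real part of a root is a negative number, which we call $-\xi$. The moments thus converge to the fixed point of Eq.~\eqref{eq:mom}, where
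\begin{equation}
\label{eq:p2}
\av{p^2}_\infty=\theta+\frac{\Lambda s_q}{\gamma_2}=\theta+\frac{(1+k)^2}{16\theta}.
\end{equation}

\subsection{dCSL model: steady state and relaxation}

To obtain the whole state we list the kicks backwards from the final time, a standard device for iterated random maps~\cite{DF}. Let $t_1$ be the time elapsed since the last kick, $t_2$ the preceding interval, and so on. These are independent exponential variables of rate $\Lambda$. Set
\begin{equation}
B_1=R_{t_1},\qquad B_{n+1}=B_nXR_{t_{n+1}},
\end{equation}
and let $N_t$ be the largest $n$ such that $t_1+\dots+t_n\le t$. Given the kick times, the evolution over a time $t$ is a Gaussian channel. It multiplies $z$ by $X_t$ and adds noise of covariance $Y_t$, where
\begin{equation}
X_t=B_{N_t}XR_{t-t_1-\dots-t_{N_t}},\quad Y_t=\sum_{n=1}^{N_t}B_nYB_n^T,
\end{equation}
with $X_t=R_t$ if $N_t=0$. For any initial state, the characteristic function $\chi_t(u)=\Tr[\hat\rho_te^{iu\cdot\hat z}]$ is therefore
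\begin{equation}
\label{eq:chi}
\chi_t(u)=\E\big[\chi_0(X_t^Tu)\,e^{-u^TY_tu/2}\big].
\end{equation}

The entries of $\E[X_tX_t^T]$ solve the homogeneous part of Eq.~\eqref{eq:mom}, starting from the identity $I$. Hence
\begin{equation}
\label{eq:f}
f(t):=\E\,{\rm tr}(X_tX_t^T)=O(t^2e^{-\xi t}),
\end{equation}
where the factor $t^2$ allows for repeated roots. As $\|X_t\|$ is non-increasing, $X_t\to0$ almost surely.

Now write $Y=\theta(I-XX^T)+s_q\,ee^T$, with $e=(1,0)^T$. Since $B_nXX^TB_n^T=B_{n+1}B_{n+1}^T$, the terms of $Y_t$ proportional to $\theta$ telescope to $\theta(I-X_tX_t^T)$. Thus $Y_t$ increases to
\begin{equation}
\label{eq:V}
V=\theta I+\frac{k}{4\theta}\sum_{n=1}^\infty(B_ne)(B_ne)^T .
\end{equation}
The series converges almost surely, because
\begin{equation*}
\E\,{\rm tr}V=\Lambda\int_0^\infty\! dt\,\E\,{\rm tr}(X_tYX_t^T)\le\Lambda\|Y\|\int_0^\infty\! dt\,f(t).
\end{equation*}
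The matrix $V$ is the limit of the covariance matrices $X_tX_t^T/2+Y_t$ of the evolved vacuum. It is therefore the covariance matrix of a centered Gaussian state $\hat\rho_V$. The Poisson process has no memory, so $V=X_tV'X_t^T+Y_t$, where $V'$ is a copy of $V$ independent of $(X_t,Y_t)$. By Eq.~\eqref{eq:chi}, the finite-energy state
\begin{equation}
\label{eq:ss}
\hat\rho_\infty=\E\,\hat\rho_V,\qquad W_\infty(z)=\E\,\frac{e^{-z^TV^{-1}z/2}}{2\pi\sqrt{\det V}},
\end{equation}
is stationary. Its Wigner function is the classical Boltzmann distribution at temperature $T$, convolved with a non-Gaussian distribution that is due entirely to the position kicks.

\emph{Every initial state converges to $\hat\rho_\infty$ in trace norm, so the steady state is unique. If the initial energy is finite, then $\|\hat\rho_t-\hat\rho_\infty\|_1=O(f(t)^{1/4})$.} These statements are proved in Appendix~\ref{app:conv}.

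\subsection{dCSL model: the high-energy tail}

Eq.~\eqref{eq:ss} is explicit enough to measure how far the steady state is from a thermal one. Let $P(\cdot)$ denote the probability of a measurement outcome in $\hat\rho_\infty$. Let $\hat q_u=u\cdot\hat z$ be the quadrature along a unit vector $u$. In Appendix~\ref{app:tail} we prove that, \emph{for all parameters and all $u$,}
\begin{equation}
\label{eq:tail}
\lim_{N\to\infty}\frac{\ln P(n\ge N)}{\sqrt{N\ln N}}=\lim_{R\to\infty}\frac{\ln P(q_u>R)}{R\sqrt{\ln R}}=-2\sqrt{\frac{\theta}{k}} .
\end{equation}

In a Gibbs state $\ln P(n\ge N)$ is linear in $N$. High levels are thus more populated than at any finite temperature. All the moments of the energy are finite, but $\Tr[\hat\rho_\infty e^{\epsilon\hat n}]=\infty$ for every $\epsilon>0$. A Fokker-Planck equation with linear drift and constant diffusion misses this however small $k$ is, since its steady state is Gaussian.

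In physical units, the probability of a displacement larger than $x$ has logarithm asymptotic to $-(x/\sigma)\sqrt{\ln(x/\sigma)}$, with $\sigma=\sqrt2\,kr_C$. Neither the collapse rate nor the trap frequency appears. The tail is built by rare histories in which many kicks arrive close to the turning points of the motion. There friction removes almost no energy, while the position noise keeps accumulating.

\section{Entropic analysis of the exact dynamics}
\label{sec:ent}

\subsection{Entropies and entropy production rates}

We use two entropies, both in units of $k_B$. The von Neumann entropy $-\Tr[\hat\rho\ln\hat\rho]$ is defined for all states. The Wigner entropy $-\int W\ln W$ is defined when $W\ge0$, a property that Eq.~\eqref{eq:W} preserves because $w\ge0$. Both are concave, invariant under the harmonic motion, and finite at finite energy (recall that $|W|\le1/\pi$).

The corresponding relative entropies are $D(\hat\rho\|\hat\sigma)=\Tr[\hat\rho(\ln\hat\rho-\ln\hat\sigma)]$ and $K(W\|W')=\int W\ln(W/W')$. The first cannot increase when a quantum channel acts on both arguments~\cite{Lindblad}. The second is jointly convex and cannot increase under a Markov kernel~\cite{CT}.

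Two rates must be distinguished. Refs.~\cite{AP,ArtiniDP,Melo} use the phase-space analogue of Spohn's rate~\cite{Spohn},
\begin{equation}
\label{eq:Pirel}
\Pi_{\rm rel}(t)=-\partial_tK(W_t\|W_{\rm ref}),
\end{equation}
which measures relaxation towards a reference state. The total rate is instead
\begin{equation}
\label{eq:Pi}
\Pi(t)=\frac{dS}{dt}+\phi(t),
\end{equation}
where $\phi$ is the entropy flux to the noise field. It also counts the entropy needed to maintain a steady state out of equilibrium.

\subsection{Entropy production of the relaxation process}

Take $W_{\rm ref}=W_\infty$, and consider any initial state of finite energy with $W_0\ge0$. Since $V\ge\theta I$, Eq.~\eqref{eq:ss} gives $W_\infty\ge c\,e^{-|z|^2/2\theta}$ for some $c>0$, so $K(W_0\|W_\infty)$ is finite. The propagator of Eq.~\eqref{eq:W} is a Markov kernel that fixes $W_\infty$. Therefore \emph{$K(W_t\|W_\infty)$ never increases, that is, $\Pi_{\rm rel}\ge0$.} This includes arbitrarily squeezed states in the friction-dominated regime, for which Ref.~\cite{AP} reported violations.

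The decay is exponential. With $\mu_t=\av{q^2+p^2}_t$ and $s=\min(s_q,s_p)$, we have
\begin{equation}
\label{eq:Kdecay}
K(W_t\|W_\infty)\le e^{-\Lambda t}K(W_0\|W_\infty)+\frac{\mu_0+\mu_\infty}{2s}f(t).
\end{equation}
To see this, evolve $W_0$ and $W_\infty$ with the same kick times and use joint convexity. Histories without kicks have probability $e^{-\Lambda t}$ and give the first term. In all the others $Y_t\ge B_1YB_1^T\ge sI$. Two initial points $z,z'$ then evolve into Gaussians of equal covariance $Y_t$, whose relative entropy is at most $\|X_t\|^2|z-z'|^2/2s$. We average over independent $z$ and $z'$, drawn from $W_0$ and from the centered distribution $W_\infty$. Joint convexity then gives the second term.

The choice of the reference state is essential. Suppose that $W_{\rm ref}$ is thermal, at any temperature, and that the oscillator starts in that same state. Then $K$ starts from zero and later is positive, because $\hat\rho_t$ tends to a non-thermal state. So $\Pi_{\rm rel}$ is negative at some time, for all parameters, including diffusion-dominated ones. Such a sign shows only that the reference state is not stationary.

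\subsection{Clausius inequality and stationary entropy production}

The flux in Eq.~\eqref{eq:Pi} is fixed by the kernel. From Eq.~\eqref{eq:kernel} and $s_p=(1-\eta^2)\theta$ we get
\begin{equation}
\label{eq:ldb}
\frac{w(q',p'|q,p)}{w(q,-p|q',-p')}=\exp\Big(-\frac{p'^2-p^2}{2\theta}\Big).
\end{equation}
In stochastic thermodynamics, the logarithm of this ratio is the entropy delivered to the environment~\cite{Seifert}. Only the change of \emph{kinetic} energy in a kick is therefore heat at temperature $T$. Averaging over the kicks gives
\begin{equation}
\label{eq:flux}
\phi(t)=\frac{\gamma_2}{2\theta}\big(\av{p^2}_t-\theta\big).
\end{equation}
We now show that this flux is also valid outside the classical picture. \emph{For all parameters and every initial state of finite energy, the von Neumann entropy obeys}
\begin{equation}
\label{eq:Clausius}
\Sigma(t):=S(\hat\rho_t)-S(\hat\rho_0)+\int_0^t dt'\,\phi(t')\ge0 .
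\end{equation}
\emph{If $W_0\ge0$, so does the Wigner entropy.} Any time can be taken as the initial one, so $\Sigma$ is non-decreasing and $\Pi\ge0$.

Consider first a single kick. The natural reference $e^{-\hat p^2/2\theta}$ cannot be normalized, so we approach it through broad Gaussian states, in the spirit of Ref.~\cite{Holevo}. Let $\hat\sigma_L$ be the centered Gaussian state of covariance ${\rm diag}(L,\theta)$, with $\nu=\sqrt{L\theta}>1/2$. Eq.~\eqref{eq:kernel} gives $\C[\hat\sigma_L]=\hat\sigma_{L+s_q}$. Moreover,
\begin{equation}
\label{eq:log}
-\ln\hat\sigma_L=c_L+a_L\Big(\frac{\hat q^2}{2L}+\frac{\hat p^2}{2\theta}\Big),
\end{equation}
with $c_L=\frac12\ln(\nu^2-\frac14)$ and $a_L=\nu\ln\frac{2\nu+1}{2\nu-1}$. The Wigner function of $\hat\sigma_L$ has the same form, with $c_L=\ln2\pi\nu$ and $a_L=1$. In both cases $a_L\to1$ and $c_{L+s_q}-c_L\to0$ as $L\to\infty$.

We insert Eq.~\eqref{eq:log} in $D(\C[\hat\rho]\|\hat\sigma_{L+s_q})\le D(\hat\rho\|\hat\sigma_L)$, or in the same inequality for $K$, and let $L\to\infty$. At finite energy the terms in $q^2$ vanish, and we obtain
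\begin{equation}
\label{eq:onekick}
\begin{aligned}
S(\C[\hat\rho])-S(\hat\rho)&\ge\frac{\av{p^2}_{\C[\hat\rho]}-\av{p^2}_{\hat\rho}}{2\theta}\\
&=\frac{1-\eta^2}{2\theta}\big(\theta-\av{p^2}_{\hat\rho}\big).
\end{aligned}
\end{equation}
Next, let $\hat\varrho_t$ be the state conditioned on the kick times $\tau_j$, so that $\hat\rho_t=\E\hat\varrho_t$. Its entropy changes only at the kicks. Concavity and Eq.~\eqref{eq:onekick} give
\begin{equation*}
S(\hat\rho_t)-S(\hat\rho_0)\ge\frac{1-\eta^2}{2\theta}\,\E\sum_{\tau_j\le t}\big(\theta-\Tr[\hat\varrho_{\tau_j^-}\hat p^2]\big).
\end{equation*}
Kicks arrive at rate $\Lambda$ independently of the past, so the averaged sum equals $\Lambda\int_0^tdt'(\theta-\av{p^2}_{t'})$. This proves Eq.~\eqref{eq:Clausius}.

For the von Neumann entropy, the proof uses the Hamiltonian only through unitarity. It therefore holds \emph{for any Hamiltonian in Eq.~\eqref{eq:ME}, anharmonic or time-dependent,} provided that $\mu_{t'}$ is bounded on $[0,t]$. That condition ensures that the conditional states have finite second moments almost surely.

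For $k=0$, the channel $\C$ is a mixture of momentum translations. Concavity then gives Eq.~\eqref{eq:Clausius} with $\phi=0$. The CSL model thus obeys the Clausius law of a bath at infinite temperature, as argued for its diffusive approximation in Refs.~\cite{ArtiniDP,Melo}.

We return to $k>0$ and to the harmonic trap. The energy is bounded in time, and hence so is the entropy. Eqs.~\eqref{eq:p2} and \eqref{eq:flux} then give, for both entropies and all the initial states considered above,
\begin{equation}
\label{eq:Piinf}
\Pi_\infty:=\lim_{t\to\infty}\frac{\Sigma(t)}{t}=\frac{\Lambda s_q}{2\theta}=(1+k)\,\gamma\Big(\frac{\hbar\omega}{4k_BT}\Big)^2 .
\end{equation}
This rate is strictly positive. In the diffusive limit, $k\to0$ at fixed $\gamma$ and $T$, it reduces to the result of Ref.~\cite{ArtiniQBM} for the completely positive Caldeira-Leggett equation.

The origin of $\Pi_\infty$ is seen in the energy balance, which by Eq.~\eqref{eq:mom} reads
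\begin{equation}
\label{eq:first}
\partial_t\av{\hat H}=J-k_BT\phi,\qquad J=\tfrac12\hbar\omega\Lambda s_q .
\end{equation}
The position kicks feed potential energy at the constant rate $J$. The trap converts it into kinetic energy, and friction returns it to the noise as heat, so that $\Pi_\infty=J/k_BT$. The dCSL noise thus acts as a thermal bath together with a source of work.

This source cannot be absorbed in a redefinition of the temperature. If the oscillator starts in a Gibbs state at any $T'>0$, then $\Delta S-\Delta\av{\hat H}/k_BT'=-D(\hat\rho_t\|\hat\rho_0)$, which is negative at late times.

\subsection{Other dissipative collapse models}
\label{sec:other}

One may hope to remove $J$ by a better choice of the collapse operators. Consider any translation-covariant dissipator $\mathcal D$, in one or three dimensions, with Lindblad operators $e^{i\bm\kappa\cdot\hat{\bf q}}\ell(\bm\kappa,\hat{\bf p})$ integrated over $\bm\kappa$. We take $\ell$ real, and regular enough to be differentiated under the integrals below. Plain symbols denote components along the chosen axis. We assume that the mean friction force is linear,
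\begin{equation}
\label{eq:force}
\int d\bm\kappa\,\kappa\,\ell^2=-\gamma p,\qquad\gamma>0 .
\end{equation}
The identities $\mathcal D^\dag[\hat q^2]=-\frac12\int d\bm\kappa\,[\ell,[\ell,\hat q^2]]$ and $\mathcal D^\dag[\hat p^2]=\int d\bm\kappa\,\ell^2[(\hat p+\kappa)^2-\hat p^2]$ give
\begin{equation*}
\mathcal D^\dag[\hat q^2]=d_q(\hat{\bf p}),\qquad\mathcal D^\dag[\hat p^2]=d_p(\hat{\bf p})-2\gamma\hat p^2,
\end{equation*}
with $d_q=\int d\bm\kappa\,(\partial_p\ell)^2$ and $d_p=\int d\bm\kappa\,\kappa^2\ell^2$. The power fed into the potential energy is $J=\hbar\omega\av{d_q}/2$.

Differentiating Eq.~\eqref{eq:force} and using the Cauchy-Schwarz inequality, we find $\gamma\le2\sqrt{d_qd_p}$ for every ${\bf p}$. A second application gives $\av{d_q}\av{d_p}\ge\gamma^2/4$. If the mean energy is finite and stationary, then $\av{d_q}+\av{d_p}=2\gamma\av{p^2}$. Eliminating $\av{d_p}$ and solving the resulting quadratic inequality, we obtain
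\begin{equation}
\label{eq:bound}
J\ge\frac{\hbar\omega\gamma}{2}\Big(\av{p^2}-\sqrt{\av{p^2}^2-\tfrac14}\Big)>\frac{\hbar\omega\gamma}{16\av{p^2}} .
\end{equation}
That $J$ is positive was observed in Ref.~\cite{Zhdanov}, and for Gaussian dynamics the bound on $d_qd_p$ is the known constraint on the diffusion coefficients~\cite{DV}. Eq.~\eqref{eq:bound} gives the least possible current for kicks of any size and distribution. It is sharp: by Eqs.~\eqref{eq:p2} and \eqref{eq:first}, dCSL saturates the first inequality as $k\to0$ at fixed $\gamma$ and $\theta\ge1/4$.

We finally turn to the linear-friction model~\cite{DiBartolomeo} studied in Refs.~\cite{ArtiniDP,Melo}. In our units it has
\begin{equation}
\label{eq:LF}
\ell(\bm\kappa,{\bf p})=\sqrt{\Gamma(\bm\kappa)}\,\big[1-b\,\bm\kappa\cdot({\bf p}+\bm\kappa/2)\big],
\end{equation}
where $b=\hbar\omega\beta/4$ and $\beta$ is its friction parameter. For some $r>0$, the weight is $\Gamma\propto e^{-r^2|\bm\kappa|^2}$ in the CSL version (in one or three dimensions) and $\Gamma\propto e^{-r^2|\bm\kappa|^2}/|\bm\kappa|^2$ in the DP version (in three dimensions). The mean force is linear, so Eq.~\eqref{eq:bound} applies whenever it is a damping force.

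In phase space, however, this model differs from dCSL. In Appendix~\ref{app:LF} we prove that, \emph{in each version and for every $\beta>0$, there are pure Gaussian states whose Wigner function becomes negative, and this can happen at arbitrarily early times.} The rate in Eq.~\eqref{eq:Pirel} is then undefined. This does not contradict the numerical results of Ref.~\cite{Melo} for the states considered there, and it is not a violation of the second law. It shows that the Wigner criterion cannot certify the untruncated linear-friction model even for all Gaussian initial states.

\section{Conclusions}
\label{sec:conc}

We have characterized the thermodynamics of an oscillator under the full dCSL master equation. For all parameters there is a unique steady state, which is approached exponentially fast from any state of finite energy. The second law holds in both the relative-entropy and the Clausius form, so it does not restrict the parameters in the way suggested by Ref.~\cite{AP}. It does constrain the interpretation of the noise, which must supply work as well as exchange heat. The steady state produces entropy at the rate in Eq.~\eqref{eq:Piinf} and has the non-thermal tail in Eq.~\eqref{eq:tail}. By Eq.~\eqref{eq:bound}, no model in the class of Sec.~\ref{sec:other} can avoid a persistent energy current.

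Our results concern the one-particle master equation. The many-body dCSL equation contains interference terms between particles and is not of the form of Eq.~\eqref{eq:ME}. We leave open whether it admits a similar Clausius inequality. The tail law is asymptotic, and we make no claim that it is within experimental reach.

\appendix

\section{Derivation of the phase-space kernel}
\label{app:kernel}

The operator $\hat L_{\bf Q}$ is a product over the three axes, and $\int d^3Q\,\hat L_{\bf Q}^\dag\hat L_{\bf Q}=[\sqrt\pi\hbar/(r_C(1+k))]^3$. The dissipator in Eq.~\eqref{eq:SB} is therefore $\Lambda(\C\otimes\C\otimes\C-1)$. Tracing out two axes gives Eq.~\eqref{eq:ME}.

With $\kappa=Q/\sqrt{m\hbar\omega}$, the channel $\C$ has Kraus operators $e^{i\kappa\hat q}\ell_0(\kappa,\hat p)$, where
\begin{equation*}
\ell_0(\kappa,p)=\big[g_{s_p}\big(\kappa+(1-\eta)p\big)\big]^{1/2}
\end{equation*}
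and $s_p=\hbar/[2m\omega r_C^2(1+k)^2]$. Expanding the squares gives
\begin{equation*}
\ell_0(\kappa,p+\tfrac y2)\,\ell_0(\kappa,p-\tfrac y2)=g_{s_p}\big(\kappa+(1-\eta)p\big)e^{-s_qy^2/2},
\end{equation*}
with $s_q=(1-\eta)^2/4s_p$. Both variances agree with Eq.~\eqref{eq:par}. In the Wigner function
\begin{equation*}
W(q,p)=\int\frac{dy}{2\pi}\,e^{iqy}\langle p+\tfrac y2|\hat\rho|p-\tfrac y2\rangle,
\end{equation*}
the factor $e^{-s_qy^2/2}$ produces a convolution in $q$ with $g_{s_q}$. The operator $e^{i\kappa\hat q}$ then shifts the momentum to $p'=p+\kappa$. Since $\kappa+(1-\eta)p=p'-\eta p$, we obtain Eq.~\eqref{eq:kernel}.

\section{Convergence to the steady state}
\label{app:conv}

Let $\hat\rho_0$ have finite energy. From $|e^{iy}-1|\le|y|$ we have $|\chi_0(u)-1|\le|u|\sqrt{\mu_0}$, and likewise for $\chi_\infty$. Put $M=\sqrt{\mu_0}+\sqrt{\mu_\infty}$.

Evolve $\hat\rho_0$ and $\hat\rho_\infty$ along the same history. If it contains a kick, then $Y_t\ge sI$. By Plancherel's identity, the squared Hilbert-Schmidt distance of the two evolved states is at most
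\begin{equation*}
M^2\|X_t\|^2\int\frac{d^2u}{2\pi}|u|^2e^{-s|u|^2}=\frac{M^2\|X_t\|^2}{2s^2}.
\end{equation*}
Histories without kicks have probability $e^{-\Lambda t}\le f(t)/2$. Averaging gives $\|\hat\rho_t-\hat\rho_\infty\|_2=O(\sqrt{f(t)})$.

Let $\hat E_N$ project on the first $N$ levels. Any state obeys
\begin{equation*}
\|\hat\rho-\hat E_N\hat\rho\hat E_N\|_1\le2\|(1-\hat E_N)\hat\rho^{1/2}\|_2\le2\sqrt{\av{\hat n}/N}.
\end{equation*}
The mean $\av{\hat n}_t$ is bounded by Eq.~\eqref{eq:mom}. Therefore
\begin{equation*}
\|\hat\rho_t-\hat\rho_\infty\|_1\le\sqrt N\,\|\hat\rho_t-\hat\rho_\infty\|_2+O(N^{-1/2}),
\end{equation*}
and $N=\lceil f^{-1/2}\rceil$ gives the bound $O(f^{1/4})$. States of finite energy are dense and the evolution contracts the trace norm, so convergence extends to all states.

\section{Derivation of the tail law}
\label{app:tail}

The constant in Eq.~\eqref{eq:tail} is $2\sqrt{\theta/k}=s_q^{-1/2}$. We first find the tail of $V$, and then transfer it to the observables. Scalar series of the type of Eq.~\eqref{eq:V} are known as perpetuities. Tails of the form $e^{-cy\ln y}$ were found for them by Goldie and Gr\"ubel~\cite{GG}. Here the successive factors are not independent, and we argue directly.

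\subsection{Tail of the random covariance}

Fix a unit vector $u$ and write $B_n^Tu=r_n(\cos\varphi_n,\sin\varphi_n)^T$. Then $u^TVu=\theta+s_qZ$, with
\begin{equation*}
Z=\sum_{n\ge1}r_n^2\cos^2\varphi_n,\qquad r_{n+1}^2=r_n^2(1-\zeta_n),
\end{equation*}
where $r_1=1$ and $\zeta_n=(1-\eta^2)\sin^2\varphi_n$. The angle $\varphi_n$ equals $\omega t_n$ plus a function of $t_1,\dots,t_{n-1}$. Conditionally on the latter, $\varphi_n$ modulo $2\pi$ has a shifted, wrapped exponential density. This density lies between two constants $0<c_-<c_+$ that depend only on $\Lambda/\omega$.

For a lower bound, let $\delta=(n\ln n)^{-1/2}$. With probability at least $(2c_-\delta)^n$, we have $|\varphi_j|\le\delta$ for all $j\le n$. In that case $r_j^2\cos^2\varphi_j\ge(1-\delta^2)^j\ge1-n\delta^2$. Hence
\begin{equation}
\label{eq:Zlow}
\Prob\Big(Z\ge n-\frac{n}{\ln n}\Big)\ge\Big(\frac{2c_-}{\sqrt{n\ln n}}\Big)^n .
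\end{equation}

For an upper bound, let $U_j=\zeta_1+\dots+\zeta_j$ and $U_0=0$, so that $Z\le\sum_{j\ge0}e^{-U_j}$. The density is at most $c_+$, and $\sin\varphi\ge2\varphi/\pi$ on $[0,\pi/2]$. The conditional mean of $e^{-\zeta_j/h}$ is therefore at most $C\sqrt h$ for all $h>0$, with $C$ a constant. Markov's inequality gives
\begin{equation*}
\Prob(U_j\le jh)\le(eC\sqrt h)^j .
\end{equation*}
Take $h=2\ln n/n$ with $n$ large. If $U_j>jh$ for all $j\ge n$, then $Z\le n+n^{-2}/(1-e^{-h})\le n+1$. Summing over $j\ge n$, we find
\begin{equation}
\label{eq:Zup}
\Prob(Z>n+1)\le2\Big(eC\sqrt{2\ln n/n}\Big)^n .
\end{equation}
Eqs.~\eqref{eq:Zlow} and \eqref{eq:Zup} show that $v=u^TVu$ obeys
\begin{equation}
\label{eq:vtail}
\ln\Prob(v>y)=-(1+o(1))\frac{y\ln y}{2s_q},\qquad y\to\infty .
\end{equation}
The same law holds for $v=\|V\|$. Indeed, for any $\epsilon>0$ there is a fixed finite set of unit vectors $u_i$ such that $\|V\|\le(1+\epsilon)\max_iu_i^TVu_i$, and a union bound applies.

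\subsection{Upper bound for the number of quanta}

Let $v_1,v_2$ be the eigenvalues of $V$, and $v=\|V\|\ge1/2$. For $0<y\le1$, the Weyl symbol of $y^{\hat n}$ is $\frac{2}{1+y}\exp(-\frac{1-y}{1+y}|z|^2)$. A Gaussian integral gives
\begin{equation*}
\Tr[\hat\rho_V\,y^{\hat n}]=\prod_{i=1,2}\big[1-(y-1)(v_i-\tfrac12)\big]^{-1/2}.
\end{equation*}
The left side is a power series with non-negative coefficients, and the right side is analytic along $0\le y\le1+1/v$. By Pringsheim's theorem the identity holds on this whole interval. At $y=1+1/v$ each bracket is at least $1/2v$. The probability of $n\ge N$ in $\hat\rho_V$ is thus at most $2v(1+1/v)^{-N}\le2v\,e^{-N/(v+1)}$.

Splitting the average over $V$ into unit intervals of $v$, we get
\begin{equation*}
P(n\ge N)\le\Prob(v>N)+2N\sum_{j=0}^{N-1}e^{-N/(j+2)}\,\Prob(v>j).
\end{equation*}
Fix a small $\epsilon>0$ and let $N$ be large. By Eq.~\eqref{eq:vtail}, the first term is below $e^{-N}$. The summands with $j+2\le N^{1/2-\epsilon}$ are at most $\exp(-N^{1/2+\epsilon})$. For the other summands, Eq.~\eqref{eq:vtail} shows that minus the logarithm is at least
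\begin{equation*}
\frac{N}{j+2}+(1-2\epsilon)^2\frac{(j+2)\ln N}{4s_q}\ge(1-2\epsilon)\sqrt{\frac{N\ln N}{s_q}} .
\end{equation*}
Since $\epsilon$ is arbitrary,
\begin{equation}
\label{eq:nup}
\ln P(n\ge N)\le-(1-o(1))\sqrt{N\ln N/s_q}.
\end{equation}

\subsection{Lower bound for the quadratures}

Given $V$, the outcome of $\hat q_u$ is normal with variance $v=u^TVu$. For any $y>0$ we then have
\begin{equation*}
P(q_u>R)\ge\Prob(v>y)\int_R^\infty dq\,g_y(q).
\end{equation*}
Choose $y=R\sqrt{s_q/\ln R}$. The logarithm of each factor is then asymptotic to $-\frac12R\sqrt{\ln R/s_q}$, so
\begin{equation}
\label{eq:qlow}
\ln P(q_u>R)\ge-(1+o(1))R\sqrt{\ln R/s_q}.
\end{equation}

\subsection{Matching the two bounds}

Write $\hat q_u=(\hat a+\hat a^\dag)/\sqrt2$, absorbing a phase in $\hat a$. The range of $\hat E_N$ is invariant under $\hat a$, whose norm there is at most $\sqrt N$. For a unit vector $\psi$ in this range and $y>0$, normal ordering gives
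\begin{equation*}
\langle\psi|e^{y\hat q_u}|\psi\rangle=e^{y^2/4}\|e^{y\hat a/\sqrt2}\psi\|^2\le e^{y^2/4+y\sqrt{2N}}.
\end{equation*}
Let $\hat F$ project on $q_u>R$, with $R>\sqrt{2N}$. Markov's inequality with $y=2(R-\sqrt{2N})$ yields $\|\hat F\hat E_N\|^2\le e^{-(R-\sqrt{2N})^2}$. We insert $\hat E_N+(1-\hat E_N)$ in $P(q_u>R)=\|\hat F\hat\rho_\infty^{1/2}\|_2^2$ and find
\begin{equation*}
P(q_u>R)\le2P(n\ge N)+2e^{-(R-\sqrt{2N})^2}.
\end{equation*}
For $R\sim(1+\epsilon)\sqrt{2N}$, the last term is exponentially small in $N$ and hence negligible. Also, $R\sqrt{\ln R}\sim(1+\epsilon)\sqrt{N\ln N}$. Thus Eq.~\eqref{eq:qlow} gives a lower bound on $P(n\ge N)$, and Eq.~\eqref{eq:nup} gives an upper bound on $P(q_u>R)$. Letting $\epsilon\to0$ proves both limits in Eq.~\eqref{eq:tail}.

\section{Wigner negativity in the linear-friction model}
\label{app:LF}

Let $\Lin$ be the generator defined by Eq.~\eqref{eq:LF} and the harmonic Hamiltonian. As usual for unbounded generators, $e^{t\Lin}$ denotes the minimal semigroup~\cite{Davies}. It contracts the trace norm. Its closed generator acts by the Lindblad formula on $|\psi\rangle\langle\psi'|$ whenever $\psi,\psi'$ lie in the domain of the effective non-Hermitian Hamiltonian, and in particular for Schwartz vectors.

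Along the chosen axis, take the pure Gaussian state
\begin{equation*}
W_\epsilon(q,p)=\frac1\pi\exp\Big[-\epsilon q^2-\frac{(p-aq)^2}{\epsilon}\Big],
\end{equation*}
where $a$ will be fixed and $\epsilon\to0$. In three dimensions, put the other two axes in their ground state. We call this initial state $\hat\rho_0$, and follow the Wigner function $W_t$ of the chosen axis at a point $(0,p_0)$ with $p_0>0$.

The Lindblad operators equal $\sqrt\Gamma\,e^{i\bm\kappa\cdot\hat{\bf q}/2}(1-b\bm\kappa\cdot\hat{\bf p})e^{i\bm\kappa\cdot\hat{\bf q}/2}$. Left and right multiplication by $\hat{\bf p}$ act on a Wigner function as ${\bf p}\mp\frac i2\nabla_{\bf q}$. The jump term of $\Lin$ is therefore (cf. Ref.~\cite{ArtiniDP})
\begin{equation*}
\begin{aligned}
\int d\bm\kappa\,\Gamma(\bm\kappa)\Big\{&\big[1-b\bm\kappa\cdot({\bf p}-\tfrac{\bm\kappa}{2})\big]^2\\
&+\tfrac{b^2}{4}(\bm\kappa\cdot\nabla_{\bf q})^2\Big\}W({\bf q},{\bf p}-\bm\kappa).
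\end{aligned}
\end{equation*}
After integration over the transverse variables, its value at $(0,p_0)$ is
\begin{equation}
\label{eq:gain}
\int d\kappa\,\Big[A(\kappa)+\frac{b^2}{4}G(\kappa)\partial_q^2\Big]W_\epsilon(q,p_0-\kappa)\Big|_{q=0}.
\end{equation}
Here $G(\kappa)=\kappa^2\int d^2\kappa_\perp\Gamma(\bm\kappa)$, or $G=\kappa^2\Gamma$ in one dimension, and $A$ comes from the squared bracket. Both functions are integrable, smooth for $\kappa\ne0$, and independent of $a$ and $\epsilon$.

The function $G$ is positive on $(0,\infty)$ and tends to zero at both ends. This includes the DP case, where the transverse integral diverges only logarithmically at $\kappa=0$. So $G$ is not convex, and we can choose $p_0>0$ with $G''(p_0)<0$.

At $q=0$ we have $\partial_q^2W_\epsilon=(a^2\partial_p^2-2\epsilon)W_\epsilon$ and $W_\epsilon(0,p)=\sqrt{\epsilon/\pi}\,g_{\epsilon/2}(p)$. As $\epsilon\to0$, Eq.~\eqref{eq:gain} thus equals
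\begin{equation*}
\sqrt{\frac\epsilon\pi}\Big[A(p_0)+\frac{a^2b^2}{4}G''(p_0)+o(1)\Big].
\end{equation*}
We fix $a$ large enough to make the limit of the bracket negative. The Hamiltonian and anticommutator terms are differential operators with polynomial coefficients. Their contributions at $(0,p_0)$ are $O(e^{-p_0^2/2\epsilon})$, and so is $W_\epsilon(0,p_0)$.

It remains to control the higher orders in time. The operators $\Lin\hat\rho_0$ and $\Lin^2\hat\rho_0$ are trace-norm convergent integrals of rank-one operators built from Schwartz vectors, since all the moments of $\Gamma$ are finite. Hence $\hat\rho_0$ is in the domain of $\Lin^2$, and Taylor's formula gives
\begin{equation*}
\|\hat\rho_t-\hat\rho_0-t\Lin\hat\rho_0\|_1\le\tfrac12t^2\|\Lin^2\hat\rho_0\|_1 .
\end{equation*}
Apart from unitary displacements, each term of $\Lin^2\hat\rho_0$ contains at most four position or momentum factors. A product of $j$ such factors maps the initial vector to one of norm $O(\epsilon^{-j/2})$. Thus $\|\Lin^2\hat\rho_0\|_1=O(\epsilon^{-2})$.

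The one-mode Wigner function of an operator is bounded by its trace norm divided by $\pi$. For small $\epsilon$ and $\omega t\le1$, there are then constants $c,C>0$ such that
\begin{equation*}
W_t(0,p_0)\le-c\,\epsilon^{1/2}\omega t+C\epsilon^{-2}(\omega t)^2+O(e^{-p_0^2/2\epsilon}).
\end{equation*}
At $\omega t=\epsilon^3$ the right side is $-c\,\epsilon^{7/2}+O(\epsilon^4)$, which is negative for small $\epsilon$. In three dimensions $W_t$ is a marginal of the full Wigner function, so the latter takes negative values too.

\end{document}
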